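\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Op}{Op}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Two-Dimensional EPK Systems with Arbitrary Capillarity]{Global Existence and Scattering for Two-Dimensional Euler--Poisson--Korteweg Systems with Arbitrary Capillarity}
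\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small, smooth, localized, irrotational perturbations of a constant equilibrium of the two-dimensional Euler--Poisson--Korteweg system are global and scatter, for every smooth positive capillarity coefficient. Cui and Shi proved this under a structural condition of quantum hydrodynamic type, with a top-order energy that was allowed to grow. For the same data, which need not be neutral, we remove the condition, bound the top-order energy uniformly in time, and obtain scattering in the top-order norm. We use their dispersive estimate together with a new energy estimate. At high frequencies, the energy is corrected by a Morawetz functional tuned to the phase velocity of the resonant waves. At the remaining frequencies, a trilinear estimate gains a power of time without any curvature assumption on the resonant set.
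\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and Reformulation}
A charged capillary fluid with density $\rho$, potential velocity $u=\nabla\psi$, and pressure $\rho^2/2$ obeys the Euler--Poisson--Korteweg (EPK) system
\begin{equation}\label{epk}
\begin{aligned}
\rho_t+\dive(\rho\nabla\psi)&=0,\\
\psi_t+\tfrac12|\nabla\psi|^2&=-(\rho-1)+\phi+m(\rho)\Delta\rho+\tfrac12m'(\rho)|\nabla\rho|^2,\\
\Delta\phi&=\rho-1.
\end{aligned}
\end{equation}
We consider \eqref{epk} on $\R^2$, near $(\rho,\psi)=(1,0)$. The capillarity coefficient $m$ is smooth on $(0,\infty)$, and $\kappa:=m(1)>0$. The dispersion relation is
\[
\Lambda(\xi)=\lambda(|\xi|),\qquad \lambda(s)=\sqrt{\kappa s^4+s^2+1},
\]
and $\Lambda$ also denotes the operator $\Lambda(D)$. With $\varrho=\rho-1$, put
\[
U=|D|^{-1}\varrho-i\Lambda^{-1}|D|\psi,\qquad V=e^{-it\Lambda}U.
\]
Then $\varrho=|D|\re U$ and $u=-\nabla|D|^{-1}\Lambda\im U$, and \eqref{epk} becomes
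\begin{equation}\label{Ueq}
\begin{gathered}
U_t-i\Lambda U=\NN,\qquad U(0)=U_0,\\
\NN=-|D|^{-1}\dive(\varrho u)+i\Lambda^{-1}|D|\bigl(\tfrac12|u|^2-(m(\rho)-\kappa)\Delta\varrho-\tfrac12m'(\rho)|\nabla\varrho|^2\bigr).
\end{gathered}
\end{equation}

Cui and Shi \cite{CS} proved small-data global existence for \eqref{Ueq} under the condition
\begin{equation}\label{qhd}
m(1)+m'(1)=0.
\end{equation}
It holds for quantum hydrodynamics (QHD), where $m=\kappa/\rho$. It fails for every other power law, including constant capillarity. We show that it can be dropped.

\subsection{Main Results}
We use the parameters and norms of \cite[Theorem~1]{CS}:
\[
\delta=10^{-5},\qquad N_0=10^5\delta^{-4},\qquad N_1=10^3\delta^{-3},\qquad N_2=600\delta^{-3}.
\]
Let $\Omega=x_1\partial_2-x_2\partial_1$ and $k_\pm=\max\{\pm k,0\}$. Define
\begin{gather*}
\norm{f}_X=\norm{(|D|^\delta+|D|^{N_0})f}_2+\norm{|D|^\delta\Omega^{N_1}f}_2,\qquad
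\norm f_Y=\max_{0\le p\le N_2}\norm{\Omega^pf}_Z,\\
\norm f_Z=\sup_{k\in\mathbb Z,\ j\ge k_-,\ 0\le n\le j+1}2^{10k_+}2^{\delta k}2^{(1-20\delta)(j+k)}2^{-(1/2-18\delta)n}\norm{A^{(j)}_nQ_{jk}f}_2.
\end{gather*}
The operator $Q_{jk}$ localizes to frequency $2^k$ and then to $|x|\simeq2^j$. The operator $A_n^{(j)}$ localizes the frequency to distance $\simeq2^{-n}$ from the circle of radius
\[
s_0=\sqrt2\,\kappa^{-1/4},
\]
which carries the output of the space-time resonances. See Section~\ref{notation} for details.

\begin{mainthm}\label{main}
Let $m\in C^\infty((0,\infty))$ with $m(1)>0$. There is $\bar\ep>0$ such that, whenever
\[
\norm{U_0}_X+\norm{U_0}_Y=\ep_0\le\bar\ep,
\]
the problem \eqref{Ueq} has a unique global solution, and
\begin{equation}\label{uniform}
\sup_{t\ge0}\bigl(\norm{U(t)}_X+\norm{V(t)}_Y\bigr)\lesssim\ep_0.
\end{equation}
Furthermore, there is $V_\infty\in X\cap Y$ with
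\begin{equation}\label{scatter}
\lim_{t\to\infty}\bigl(\norm{V(t)-V_\infty}_X+\norm{V(t)-V_\infty}_Y\bigr)=0.
\end{equation}
\end{mainthm}

\begin{remark}
\mbox{}
\begin{enumerate}
\item The hypothesis on the data is that of \cite[Theorem~1]{CS}, so non-neutral perturbations are included. Without \eqref{qhd}, the known lifespan for these data was $\ep_0^{-1000}$, with higher powers of $\ep_0^{-1}$ for more regular and more localized data \cite[Theorem~2]{CS}.
\item The theorem is also new when \eqref{qhd} holds. In that case \cite{CS} gives $\norm{U(t)}_X\lesssim\ep_0\jb t^{\delta^4}$ and convergence in $Y$. Here the solution is bounded, and scatters, in the full norm of the data.
\item The local theory and the estimate for the $Y$-norm are quoted from \cite{CS}; see Proposition~\ref{quoted}. We do not try to lower $N_0$, $N_1$, $N_2$.
\end{enumerate}
\end{remark}

\subsection{Previous Results}
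For the Euler--Poisson system for electrons, which is the case $m=0$, small global irrotational solutions were constructed by Guo \cite{Guo} in three dimensions. The two-dimensional case is due to Ionescu and Pausader \cite{IP} and to Li and Wu \cite{LW}. For the Euler--Korteweg system, in which $\phi$ is absent, Benzoni-Gavage, Danchin, and Descombes \cite{BDD} proved local well-posedness with general capillarity. Audiard and Haspot \cite{AuH} obtained small global irrotational solutions in dimensions $d\ge3$.

Song \cite{Song} treated the EPK system in three dimensions, and You \cite{You} recently treated the three-dimensional pressureless QHD case. In two dimensions the closest work is \cite{CS}. It builds on the methods developed for the Euler--Maxwell system \cite{DIP} and for gravity-capillary water waves \cite{DIPP}. All three problems have a circle of space-time resonances. Bernicot and Germain \cite{BG} showed that such resonances can slow the decay to $t^{-1}\log t$, in which case Gr\"onwall's inequality does not even give a polynomial bound on the energy. For two-dimensional wave equations with the null condition, slow growth of the top-order energy \cite{Al} was improved to boundedness in \cite{DLL,Li}.

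\subsection{New Ingredients}
There are two, one for each side of the frequency threshold $t^{22\delta}$.

At high frequencies the principal symbol is $\Sigma=a|\xi|^2$, where $a=\sqrt{\rho m(\rho)}$. The energy identity contains a top-order term with coefficient $a_t$. Condition \eqref{qhd} says exactly that this coefficient is quadratic in the perturbation. In general it is linear, and we only know that it is $O(t^{-1+20\delta})$. We replace $\Sigma$ by $\Sigma+b\cdot\xi$ for a vector field $b$. With $B=u+b$, the leading part of the derivative of this symbol along bicharacteristics is
\begin{equation}\label{GammaB}
\Gamma_B=(a_t+B\cdot\nabla a)|\xi|^2-2a\,\partial_jB_k\,\xi_j\xi_k .
\end{equation}
Away from the origin, the slowly decaying part of $a$ is an outgoing wave of frequency $s_0$. It is located near $|x|=v_gt$ and is almost annihilated by $\partial_t+v_p\partial_r$, where
\[
v_g=\lambda'(s_0),\qquad v_p=\lambda(s_0)/s_0
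\]
are the group and phase velocities. We therefore take $B\approx\chi(|x|/t)x/|x|$, with $\chi$ increasing and $\chi(v_g)=v_p$. The slowly decaying part of the first term in \eqref{GammaB} then cancels, and the second term absorbs what is left. Positive commutators of this kind go back to Morawetz \cite{Mo}, and the correction is related to the weights of Doi \cite{Doi} and Alinhac \cite{Al}. What is specific here is that the size of the multiplier is dictated by the phase velocity.

Below the threshold, a loss of derivatives costs only a small power of $t$. We prove a trilinear estimate that gains a larger power, by showing that every ray spends a small fraction of its time near resonance. Along a ray, the resonance function is a factor of a polynomial of degree at most $14$ in a suitable variable. This polynomial is bounded below at one explicit point, because $\Lambda(0)=1$. Remez's inequality then takes the place of the curvature conditions used in \cite{DIPP,CS}, for every value of $\kappa$.

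\subsection{Sketch of the Proof}
We rely on the following results of Cui and Shi. They do not require \eqref{qhd}.

\begin{proposition}[\cite{CS}]\label{quoted}
Let $m(1)>0$, and let $\ep_0=\norm{U_0}_X+\norm{U_0}_Y$ be small.
\begin{enumerate}[label=(\roman*)]
\item There is a unique solution on $[0,\ep_0^{-1000}]$, and $\norm{U(t)}_X+\norm{V(t)}_Y\le C_0\ep_0$ there. These norms are continuous in time, and the solution can be continued as long as they remain small.
\item If $\ep$ is small, and $\norm{U(t)}_X\le\ep\jb t^{\delta^4}$ and $\norm{V(t)}_Y\le\ep$ on $[0,T^*]$, then $\norm{V(t)}_Y\le\ep_0+C\ep^2$ on $[0,T^*]$, with $C$ independent of $T^*$. If these assumptions hold on $[0,\infty)$, then $V(t)$ converges in $Y$.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Theorem~2]{CS} with $\delta=10^{-5}$, together with the local theory described in \cite[Section~1.5]{CS}. Part (ii) is the dispersive estimate of \cite[Section~4]{CS}. It is proved there from the formulation in \cite[Section~2.5]{CS}, in which $m'(1)$ is arbitrary, and it serves both theorems of that paper. Condition \eqref{qhd} enters \cite{CS} only through the energy estimates.\footnote{The results of \cite{CS} are stated for all $\kappa>0$, with proofs written for $\kappa=1$. Our arguments keep $\kappa$ arbitrary.}

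Throughout Sections~2 and~3 we assume that, for a small $\ep$,
\begin{equation}\label{boot}
\norm{U(t)}_X\le\ep,\qquad\norm{V(t)}_Y\le\ep\qquad(0\le t\le T^*).
\end{equation}
We show that each part of the energy increases by at most $C\ep^2T^{-\delta}$ on a dyadic interval $[T,2T]$. This closes the bootstrap. The same bound holds for the Sobolev energy above any given frequency. Hence no energy escapes to infinite frequency, which yields scattering in $X$.

\subsection{Organization}
Section~2 collects the resonance bound, the linear estimates, and two ways of writing the equation. The energy estimates occupy Section~3, and Section~4 completes the proof of Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Notation}\label{notation}
Constants may depend on $m$. Fix a large $T\le T^*$ and put
\[
I_T=[T,2T]\cap[0,T^*],\qquad \alpha=T^{-1+21\delta},\qquad K=T^{22\delta}.
\]
Thus $\alpha/K=T^{-1-\delta}$. Unless stated otherwise, $t\in I_T$. We write $r=|x|$, $\hat x=x/r$, $y=r/t$, $f^+=f$, and $f^-=\bar f$. Different signs $\pm$ in a product are independent, and repeated spatial indices are summed.

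Let $\varphi$ be a smooth radial cutoff, equal to $1$ for $|x|\le5/4$ and to $0$ for $|x|\ge3/2$. Let $P_k$ be the associated Littlewood--Paley projections. Then $Q_{jk}f$ is $P_kf$ multiplied by $\varphi(2^{-j}x)-\varphi(2^{1-j}x)$ if $j>k_-$, and by $\varphi(2^{-j}x)$ if $j=k_-$. The multipliers $A_n^{(j)}$, $0\le n\le j+1$, form the dyadic partition of unity that localizes $2^{100}(|\xi|-s_0)$ to size $2^{-n}$. All larger values are assigned to $n=0$, and all smaller ones to $n=j+1$. We set
\[
f_{k,j}=P_{[k-2,k+2]}Q_{jk}f,\qquad B_{k,j}=2^{-10k_+}2^{-\delta k}2^{-(1-20\delta)(j+k)},
\]
so that $f=\sum_{k,j}f_{k,j}$. All these operators commute with $\Omega$.

A multiplier $q$ belongs to $\Sy^d$ if $|\xi|^l|\nabla^lq|\lesssim_l\jb\xi^d$ for all $l\ge0$. It belongs to $\Sy^d_0$, and is called \emph{null}, if $|\xi|^l|\nabla^lq|\lesssim_l|\xi|\jb\xi^{d-1}$. Both $\varrho$ and $\nabla u$ are given by null multipliers of $U^\pm$, while $u$ is not.

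Expanding in angular Fourier series and using Young's inequality, we deduce from \eqref{boot} that
\begin{equation}\label{interp}
\norm{|D|^\delta\jb D^{s}\Omega^pU}_2\lesssim\ep\qquad\text{if }p\le N_1,\quad s\le(N_0-1)(1-p/N_1).
\end{equation}

\subsection{Resonance Analysis}
We have $\lambda'(s)=(2\kappa s^3+s)/\lambda\simeq s$ and
\[
\lambda''(s)=(2\kappa^2s^6+3\kappa s^4+6\kappa s^2+1)/\lambda^3\simeq1.
\]
Thus $\nabla\Lambda$ is a bi-Lipschitz map of $\R^2$ onto itself. Let
\[
\Phi_\pm(\zeta,\eta)=\Lambda(\zeta)-\Lambda(\eta)\pm\Lambda(\zeta-\eta).
\]
These functions have modulus at least $1$ if $\zeta=0$ or $\zeta=\eta$. For $|\zeta|,|\eta|\lesssim K$ their gradients are $O(K)$, and so, as in \cite{CS},
\begin{equation}\label{nonres}
|\Phi_\pm(\zeta,\eta)|\le\tfrac12\quad\Longrightarrow\quad|\zeta|\gtrsim K^{-1}\ \text{ and }\ |\zeta-\eta|\gtrsim K^{-1}.
\end{equation}

\begin{lemma}\label{ray}
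Let $|\eta|\lesssim K$, $x_0\in\R^2$, and $0<\nu\le1/2$. Define $\zeta(\tau)$ by $\nabla\Lambda(\zeta(\tau))=\nabla\Lambda(\eta)-x_0/\tau$. For either sign, the set
\[
E=\{\tau\in[T/2,4T]:|\zeta(\tau)|\lesssim K,\ |\Phi_\pm(\zeta(\tau),\eta)|\le\nu\}
\]
satisfies $|E|\lesssim TK^3\nu^{1/28}$.
\end{lemma}

\begin{proof}
Assume $E\ne\emptyset$. Then $|x_0|\gtrsim T/K$ by \eqref{nonres}. After a rotation, $x_0=(|x_0|,0)$. The curve
\[
\mathcal C=\{\zeta:\partial_2\Lambda(\zeta)=\partial_2\Lambda(\eta)\}
\]
contains $\eta$ and every $\zeta(\tau)$. It is invariant under $\zeta\mapsto\zeta^*=(-\zeta_1,\zeta_2)$. Write $\Lambda=\Lambda(\zeta)$ and
\[
P=\sqrt\kappa\,|\zeta|^2+\frac1{2\sqrt\kappa},\qquad d=1-\frac1{4\kappa},\qquad\text{so that}\qquad\Lambda^2=P^2+d,\quad\nabla\Lambda=\frac{2\sqrt\kappa\,P\zeta}\Lambda.
\]
On $\mathcal C$, the quantity $P\zeta_2$ is a constant multiple of $\Lambda$. Hence $(P\zeta_1)^2=P^2|\zeta|^2-(P\zeta_2)^2$ is a cubic polynomial in $(P,\Lambda)$.

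Put $F=\Phi_+\Phi_-$ and $h=\sqrt\kappa(|\eta|^2-2\zeta\cdot\eta)$. Since $\Lambda(\zeta-\eta)^2=(P+h)^2+d$,
\[
P^2F=P^2\bigl(\Lambda(\eta)^2-2\Lambda(\eta)\Lambda\bigr)-2P^2(Ph)-(Ph)^2.
\]
On $\mathcal C$, $Ph$ is a linear combination of $P$, $\Lambda$, and $P\zeta_1$. Therefore $P^2F=F_3+F_2P\zeta_1$, where $F_l$ is a polynomial of degree at most $l$ in $(P,\Lambda)$. It follows that
\[
P^4F(\zeta)F(\zeta^*)=F_3^2-F_2^2(P\zeta_1)^2
\]
has degree at most $7$ in $(P,\Lambda)$. In the variable $\sigma=\Lambda+P\ge1$ we have $2\Lambda=\sigma+d/\sigma$ and $2P=\sigma-d/\sigma$. Consequently there is a real polynomial $\mathcal P$ of degree at most $14$ such that
\[
\mathcal P(\sigma)=\sigma^7P^4F(\zeta)F(\zeta^*)\quad\text{on }\mathcal C.
\]

Since $F(\eta)=-1$ and $F(\eta^*)=-\Lambda(\eta^*-\eta)^2\le-1$, we have $\mathcal P(\sigma(\eta))\gtrsim1$. At $\zeta=\zeta(\tau)$ with $\tau\in E$ we have $\sigma,P\lesssim K^2$, $|F(\zeta)|\lesssim K^2\nu$, and $|F(\zeta^*)|\lesssim K^4$, so that $|\mathcal P(\sigma)|\lesssim K^{28}\nu$. Remez's inequality \cite[Section~5.1]{BE} states that
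\[
\sup_J|\mathcal P|\le(4|J|/|S|)^{14}\sup_S|\mathcal P|
\]
for a measurable subset $S$ of an interval $J$. We take $J=[0,CK^2]$, and find that the values $\sigma(\zeta(\tau))$, $\tau\in E$, lie in a set of measure $O(K^4\nu^{1/14})$.

The quantity $|\nabla\Lambda(\zeta)|^2$ is a Lipschitz function of $\sigma$, and $\partial_2\Lambda$ is constant on $\mathcal C$. So the same measure bound holds for the values of $(\partial_1\Lambda(\zeta(\tau)))^2$. The values of $\partial_1\Lambda(\zeta(\tau))$ therefore lie in a set of measure $O(K^2\nu^{1/28})$. This function of $\tau$ has derivative $|x_0|/\tau^2\gtrsim(KT)^{-1}$, and the lemma follows.
\end{proof}

\subsection{Linear Estimates}
The next lemma and its corollary are close to \cite[Section~2.4]{CS}. We include the proofs because their intermediate steps are needed for Lemma~\ref{outgoing}.

\begin{lemma}\label{atom}
Suppose that $\norm{\Omega^pf}_Z\le1$ for $p\le5$, and let $q\in\Sy^0$ and $\tau\ge1$. Then $\norm{\widehat{f_{k,j}}}_1\lesssim2^kB_{k,j}$ and
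\[
|e^{i\tau\Lambda}q(D)f_{k,j}(x)|\lesssim B_{k,j}\min\{2^k,\ 2^{k/2}r^{-1/2},\ 2^j/\tau\}.
\]
\end{lemma}

\begin{proof}
Let $\omega=\min\{1,||\xi|-s_0|+2^{-j}\}$. Summation over $n$ in the definition of $Z$ gives $\norm{\omega^{1/2-17\delta}\Omega^p\widehat{Q_{jk}f}}_2\lesssim B_{k,j}$. A derivative of $\Omega^p\widehat{Q_{jk}f}$ is its convolution with $2^{3j}\Theta(2^j\cdot)$ for a Schwartz function $\Theta$. Also $\omega(\xi)\le\omega(\eta)(1+2^j|\xi-\eta|)$. Hence a derivative costs a factor $2^j$ in this weighted norm.

Put $F=q\widehat{f_{k,j}}$ and
\[
F^*(s)=\norm{F(s\,\cdot)}_{C^4(\mathbb S^1)}+2^{-j}\norm{\partial_sF(s\,\cdot)}_{C^0(\mathbb S^1)}.
\]
The Sobolev inequality on the circle, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}\label{radial}
\int\omega^{1-34\delta}F^*(s)^2s\,ds\lesssim B_{k,j}^2,\qquad\int F^*(s)\,ds\lesssim B_{k,j}.
\end{equation}
This proves both bounds by $2^kB_{k,j}$. By stationary phase on the circle,
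\begin{equation}\label{stat}
e^{i\tau\Lambda}q(D)f_{k,j}(x)=\sum_\pm\frac{c_\pm}{r^{1/2}}\int e^{i(\tau\lambda(s)\pm rs)}h_\pm(s)\,ds+O(r^{-3/2}2^{-k/2}B_{k,j}),
\end{equation}
where $h_\pm(s)=s^{1/2}F(\pm s\hat x)$. This gives the second pointwise bound when $r2^k\ge1$. Otherwise the first bound implies it.

The third bound follows from the first if $\tau2^{2k}\le1$, because $j\ge-k$. Let $\tau2^{2k}\ge1$. If $r\ll\tau2^k$, we integrate by parts once in $s$ at each fixed angle and use \eqref{radial}. If $r\gtrsim\tau2^k$, we use \eqref{stat}, where van der Corput's lemma bounds the integrals by $\tau^{-1/2}\norm{h_\pm'}_1\lesssim\tau^{-1/2}2^{j+k/2}B_{k,j}$.
\end{proof}

\begin{corollary}\label{decay}
Let $G=e^{i\tau\Lambda}q(D)\Omega^pV(t)$, where $p\le N_1/2$ and $\tau\in[T/2,4T]$. Then
\begin{align}
\norm G_\infty&\lesssim\ep\alpha&&\text{if }q\in\Sy_0^{2000},\label{d1}\\
\norm G_\infty&\lesssim\ep T^{-1/2+\delta}&&\text{if }q\in\Sy^{2000},\label{d2}\\
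|G(x)|&\lesssim\ep\min\bigl\{\jb x^{-1/2},\ T^{20\delta}(T^{-2/3}+T^{-1/6}\jb x^{-1/2})\bigr\}&&\text{if }q\in\Sy^8.\label{d3}
\end{align}
For $q\in\Sy^8_0$, \eqref{d1} remains true if $V$ is replaced by any partial sum of the $V_{k,j}$.
\end{corollary}

\begin{proof}
We have
\[
\sum_jB_{k,j}\min\{2^k,2^j/T\}\lesssim2^{-10k_+}\min\{2^{(1-\delta)k},\ T^{-1+20\delta}2^{-(1-39\delta)k}\}.
\]
For symbols of order $8$, summation over $k$ gives \eqref{d1} and \eqref{d2} with a factor $T^{\delta/2}$ to spare. For order $2000$, the frequencies below $T^{\delta^2}$ cost a factor at most $T^{\delta/50}$, and the others are negligible by \eqref{interp}. For \eqref{d3}, note that the piece of frequency $2^k$ is also $O(\ep2^{-k_+}2^{(1/2-\delta)k}\jb x^{-1/2})$. We use this for all $k$ to get the first bound, and for $2^k\le T^{-1/3}$ to get the second.
\end{proof}

The following bounds contain no loss of a power of $T$.

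\begin{lemma}\label{outgoing}
Let $T^{1/2}\le r\le T^3$.
\begin{enumerate}[label=(\roman*)]
\item If $q\in\Sy_0^8$ vanishes on $\{|\xi|=s_0\}$, then $|q(D)U|\lesssim\ep(rt)^{-1/2}$.
\item If $q\in\Sy_0^7$, then $|y-v_g|\,|q(D)U|+|(\partial_r+i|D|)q(D)U|\lesssim\ep(rt)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{stat} with $\tau=t$ to each $V_{k,j}$. The phases are $t\phi_\pm$, where $\phi_\pm(s)=\lambda(s)\pm ys$. Put
\[
c_{k,j}=\ep2^{19\delta k-2k_+}2^{-(1-20\delta)j}.
\]
Since $q$ is null, the remainders in all the cases below add up to $O(\ep(1+y)r^{-3/2})$, which is $O(\ep(rt)^{-1/2})$.

(i) For $|\xi|\simeq2^k$, the vanishing of $q$ gives $|q|+2^{-j}|\nabla q|\lesssim2^{k+7k_+}\omega$. Hence \eqref{radial} yields
\[
\norm{h_\pm}_1+\norm{h_\pm}_2+2^{-j}\norm{h_\pm'}_2\lesssim c_{k,j},\qquad\norm{h_\pm}_\infty\lesssim2^{j/2}c_{k,j}.
\]
We integrate by parts where $|\phi_\pm'|\ge t^{-1/2}$ and estimate directly elsewhere. Since $\phi_\pm''\simeq1$,
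\[
\Bigl|\int e^{it\phi_\pm}h_\pm\,ds\Bigr|\lesssim t^{-1/2}\norm{h_\pm}_\infty+t^{-3/4}\norm{h_\pm'}_2.
\]
We use this for $2^j\le t$, and the bound $\norm{h_\pm}_1$ for $2^j>t$. The sum over $k,j$ is $O(\ep t^{-1/2})$.

(ii) Fix $x$, and consider the symbols $(\lambda'(|\xi|)-y)q$ and $(\hat x\cdot\xi+|\xi|)q$. At $\xi=-s\hat x$ they equal $\phi_-'q$ and $0$. At $\xi=s\hat x$ they equal $\phi'_+q$ times
\[
\frac{\lambda'(s)-y}{\lambda'(s)+y}\qquad\text{and}\qquad\frac{2s}{\lambda'(s)+y}.
\]
These quotients are bounded and have derivatives $O(1/s)$. Estimating directly or integrating by parts once, we bound the integrals in \eqref{stat} by $c_{k,j}\min\{1+y,2^j/t\}$. Their sum is $O(\ep t^{-1}(t+r)^{20\delta})$, hence $O(\ep t^{-1/2})$. This bounds $(\partial_r+i|D|)q(D)U$ and $(\lambda'(|D|)-y)q(D)U$. To finish, we apply (i) to the symbol $(\lambda'(|\xi|)-v_g)q$.
\end{proof}

By a \emph{free wave} we mean $w=e^{it\Lambda}w_0$, where $\norm{w_0}_2\le1$ and $\widehat{w_0}$ is supported in $\{|\xi|\lesssim K\}$. We need the standard local smoothing effect (see \cite{KPV}) in the following form.

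\begin{lemma}\label{smoothing}
For a free wave $w$, with norms in $L^2([T/2,4T]\times\R^2)$,
\[
\norm{\jb x^{-1/2}\nabla w}\lesssim K\log T,\qquad\norm{\jb x^{-1/2}w}\lesssim T^{1/4}\log T.
\]
\end{lemma}

\begin{proof}
The Agmon--H\"ormander inequality \cite{AgH} states that $\int_{|x|\le R}|\int_{\mathbb S^1}e^{ix\cdot\theta}f(\theta)d\theta|^2dx\lesssim R\norm f_{L^2(\mathbb S^1)}^2$. With Plancherel's theorem in $t$ and $\lambda'(s)\simeq s$, it gives
\[
\int_\R\int_{|x|\le R}|w|^2\,dx\,dt\lesssim R\norm{|D|^{-1/2}w_0}_2^2.
\]
We sum over dyadic $R\le T$, and use conservation of the $L^2$ norm for $|x|\ge T$. This proves the first bound, and the second for frequencies above $T^{-1/2}$. For lower frequencies we use Hardy's inequality $\norm{|x|^{-1/2}w}_2\lesssim\norm{|D|^{1/2}w}_2$ at each time.
\end{proof}

\subsection{Reformulation for High Frequencies}
Let $\Op$ denote Weyl quantization, and let $S^d=S^d_{1,0}$. We write $c\in\nu S^d$ if the seminorms of $c$ are $O(\nu)$, uniformly in all parameters. We use the Weyl calculus and the sharp G\aa rding inequality \cite[Sections~18.1 and~18.5]{Ho}. The latter says that $\jb{\Op(c)z,z}\ge-C\nu\norm z_{H^1}^2$ if $0\le c\in\nu S^3$. Only seminorms with fewer than $1000$ derivatives are needed, so Corollary~\ref{decay} controls all our coefficients.

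We use the variables and the gauge of \cite{BDD}. Let $n=N_0/2-1$, which is an integer, and put
\[
\ell=\int_1^\rho\sqrt{m(s)/s}\,ds,\qquad a=\sqrt{\rho m(\rho)},\qquad a_0=\sqrt\kappa,\qquad g=\rho\,(a/a_0)^{2n-1}.
\]
A dot denotes $\partial_t+u\cdot\nabla$. Define
\[
v=\Delta^{n-1}(\Delta\psi-ia_0^{-1}\Lambda\ell),\qquad z=g^{1/2}v.
\]
By \eqref{d1}, the functions $\ell$, $a-a_0$, $g-1$, and $\nabla u$ belong to $\alpha S^0$. Since $\ell-a_0\varrho$ is quadratic in $\varrho$, the Moser estimates give
\begin{equation}\label{zU}
\norm z_{H^1}\lesssim\ep,\qquad\norm{z-i\Delta^n\Lambda|D|^{-1}U}_{H^1}\lesssim\ep\alpha.
\end{equation}

\begin{lemma}\label{zeq}
Let $\Gamma_u=\dot a|\xi|^2-2a\,\partial_ju_k\,\xi_j\xi_k$, as in \eqref{GammaB}. Then
\[
z_t=\Op(iH+\gamma)z+\theta\bar z+F,
\]
where
\[
H=\Lambda(\xi)+(a-a_0)|\xi|^2-u\cdot\xi+\sigma,\qquad\gamma=\frac{n\Gamma_u}{a\jb\xi^2}.
\]
Here $\sigma\in\alpha S^0$ is real, $\theta=\theta(t,x)$ satisfies $\theta,\theta_t\in\alpha S^0$, and $\norm F_{H^2}\lesssim\ep\alpha$.
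\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to $O(\ep\alpha)$ in $H^2$, and a prime for $d/d\ell$. In terms of $\Psi=\psi+i\ell$, the system \eqref{epk} reads
\[
\Psi_t=-ia\Delta\Psi-\tfrac12\nabla\Psi\cdot\nabla\Psi-(1-\Delta^{-1})\varrho.
\]
The nonlinear part of the right side is
\[
Q=-i(a-a_0)\Delta\Psi-\tfrac12\nabla\Psi\cdot\nabla\Psi-(1-\Delta^{-1})(\varrho-\ell/a_0).
\]
Let $v_0=\Delta^n\Psi$ and $\varpi(\xi)=|\xi|^2-\Lambda(\xi)/a_0$. Then $\varpi+1/(2\kappa)\in S^{-2}$, and $v-v_0=i\varpi(D)\Delta^{n-1}\ell$ is $O(\ep)$ in $H^3$. The variable $v$ diagonalizes the linear part:
\[
v_t=i\Lambda v+\Delta^nQ+i\varpi(D)\Delta^{n-1}\im Q.
\]
Let $R_{jk}=D_jD_k\jb D^{-2}$. The Leibniz rule gives
\begin{align*}
\Delta^nQ\equiv{}&-i(a-a_0)\Delta v_0-(\nabla\Psi+2in\nabla a)\cdot\nabla v_0-in(\Delta a)v_0\\
&-2n\,\partial_j\partial_k\bigl(\Psi+i(n-1)a\bigr)R_{jk}v_0-(ia'\Delta\Psi+\rho'-a_0^{-1})\im v_0,\\
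i\varpi(D)\Delta^{n-1}\im Q\equiv{}&\frac{i(a-a_0)}{2\kappa}\re v-u\cdot\nabla(v-v_0).
\end{align*}
Indeed, the omitted products contain no undifferentiated $u$, and no factor with more than $2n-1$ derivatives of $\Psi$. By the Gagliardo--Nirenberg inequalities, their $H^2$ norms are at most
\[
C(\norm\ell_{W^{5,\infty}}+\norm{\nabla u}_{W^{5,\infty}})(\norm\ell_{H^{2n+1}}+\norm{\nabla u}_{H^{2n-1}})\lesssim\ep\alpha.
\]
The commutator $[\varpi(D),u]$ also involves only $\nabla u$.

The two transport terms add up to $-u\cdot\nabla v$. In the second-order term,
\[
-i(a-a_0)\Delta v_0\equiv-i(a-a_0)\Delta v+\frac{a-a_0}{2\kappa}\im v.
\]
In all other terms $v_0$ may be replaced by $v$. We now use $g^{-1}\nabla(ga)=\nabla\ell+2n\nabla a$ and $\dot a=-aa'\Delta\psi$ to obtain
\[
\dot v\equiv i(\Lambda+a_0\Delta)v-ig^{-1}\dive(ga\nabla v)-2n\,\partial_ju_kR_{jk}v+\frac{\dot a}{2a}v+i\sigma_{jk}R_{jk}v+\theta\bar v.
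\]
The $\sigma_{jk}\in\alpha S^0$ are real functions, and
\[
\theta=\tfrac12a'\Delta\Psi-\tfrac i2(\rho'-a_0^{-1})+\tfrac i{2\kappa}(a-a_0).
\]
The bounds on $\theta$ and $\theta_t$ follow from the equation and Corollary~\ref{decay}.

It remains to conjugate by $g^{1/2}$. Its commutators with the operators of order zero have symbols in $\alpha S^{-1}$, and so contribute to $F$. The differential operator $-g^{-1/2}\dive(ga\nabla(g^{-1/2}\,\cdot\,))$ is real and symmetric, so it equals $\Op(a|\xi|^2)$ plus a real potential in $\alpha S^0$. Finally,
\[
-u\cdot\nabla=\Op(-iu\cdot\xi)+\tfrac12\dive u,\qquad\tfrac12\dive u+\frac{\dot g}{2g}+\frac{\dot a}{2a}=n\frac{\dot a}a.
\]
The real symbol of order zero is therefore $n\dot a/a-2n\partial_ju_k\xi_j\xi_k\jb\xi^{-2}$, which equals $\gamma$ modulo $\alpha S^{-2}$.
\end{proof}

\subsection{Time Derivative Estimates}
Write $\NN=\NN_2+\NN_3$, where $\NN_2$ is the quadratic part. We use rotation invariance and the identity $|D||u|^2=-2|D|^{-1}\partial_j(u_k\partial_ju_k)$. They show that $\Omega^p\NN_2$ is a finite sum of terms
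\begin{equation}\label{quad}
q_0(D)\bigl[(q_1(D)\Omega^{p_1}U)^\pm(q_2(D)\Omega^{p_2}U)^\pm\bigr],\qquad p_1+p_2=p,\quad p_1\le p_2,
\end{equation}
where $q_0\in\Sy^0$, $q_1,q_2\in\Sy^3$, and at least one of $q_1,q_2$ is null. The remainder $\NN_3$ is $\Lambda^{-1}|D|$ applied to $f_1(\varrho)\varrho^2\Delta\varrho+f_2(\varrho)\varrho|\nabla\varrho|^2$, with $f_1,f_2$ smooth. For $p\le N_1$, \eqref{d1} and \eqref{interp} give
\begin{equation}\label{cubic}
\norm{\Omega^p\NN_3}_{H^{-3}}+\norm{\NN_3}_{H^{N_0-3}}\lesssim\ep^3\alpha^2.
\end{equation}

We introduce some terminology.
\begin{itemize}
\item Let $\beta$ be measurable and supported in $\{|\xi|\lesssim K\}$. The pair $(\beta,p)$ is \emph{admissible} if either $|\beta|\lesssim1$ and $p\le N_1$, or $|\beta|\lesssim\jb\xi^{N_0}$ and $p=0$.
\item A \emph{wave} is a function $W=\beta(D)\Omega^pU$, where $(\beta,p)$ is admissible and $\beta=0$ for $|\xi|\le T^{-2}$. By \eqref{interp}, $\norm W_2\lesssim\ep T^{2\delta}$.
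\item A \emph{coefficient} is a function $G=q(D)\Omega^pU$, where $p\le N_1/2$ and $q\in\Sy^3$ is supported in $\{|\xi|\lesssim K\}$. It is \emph{null} if $q\in\Sy_0^3$, and \emph{slow} if $q$ is supported in $\{|\xi|\le2T^{-\delta}K^{-1}\}$.
\end{itemize}
The constants in these definitions may increase each time the next lemma is applied. It is applied at most three times in succession.

\begin{lemma}\label{structure}
Let $(\beta,p)$ be admissible. Up to an error $O(\ep^2T^{-3/2})$ in $L^2$, the function $\beta(D)\Omega^p\NN$ is a sum of $O(\log T)$ terms. Each of them is a bounded, time-independent Fourier multiplier applied to
\[
\text{\rm(I)}\quad T^{90\delta}G^\pm W^\pm\ \text{ with $G$ null},\qquad\text{or}\qquad\text{\rm(II)}\quad T^{90\delta}G^\pm\partial_jW^\pm\ \text{ with $G$ slow},
\]
where $W$ is a wave. Moreover, for every wave $W$, every coefficient $G$, and $s\in\R$,
\begin{align}
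\norm{(\partial_t-i\Lambda)W}_2&\lesssim\ep T^{-1/2+120\delta},\label{dtW}\\
\norm{e^{is\Lambda}(\partial_t-i\Lambda)G}_\infty&\lesssim\ep\jb sT^{-3/2+1/100}.\label{dtG}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{cubic}, $\NN_3$ belongs to the error. Consider \eqref{quad}, first with $|\beta|\lesssim1$. The second factor is $O(\ep)$ in $H^{-3}+L^\infty$. The part of the first factor with frequency above $K$ is $O(\ep K^{-N_0/3})$ in $H^{10}$, and can be discarded.

We can also discard the part of the second factor with frequency below $T^{-2}$. If $q_1$ is null, we place this part in $L^\infty$ and the first factor in $L^2$. If $q_2$ is null, we do the opposite. In both cases the product is $O(\ep^2T^{-2+2\delta})$ in $L^2$.

What remains is a coefficient times $K^3$ times a wave. If $q_1$ is null, it is of type (I). Otherwise we split $q_1$ by the cutoff $\varphi(T^\delta K\xi)$. The outer part is $T^\delta K$ times a null symbol, and gives type (I) because $T^\delta K^4\le T^{90\delta}$. The inner part is slow, and gives type (II) because $q_2$ is null.

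Now let $p=0$ and $|\beta|\lesssim\jb\xi^{N_0}$. We decompose both inputs by an inhomogeneous dyadic partition and group the terms by the larger frequency $2^k\ge1$. If $2^k\gg K$, both frequencies are comparable to $2^k$, and the term is $O(\ep^2K^{N_0}2^{(7-2N_0)k})$. For the other $O(\log T)$ values of $k$, the output frequency is $O(2^k)$, and $2^{-N_0k}\beta$ is bounded there. We move the factor $2^{N_0k}$ to the input of frequency $2^k$ and argue as before.

The bound \eqref{dtW} follows from this decomposition, \eqref{d1}, and \eqref{d2}. For \eqref{dtG}, note that $(\partial_t-i\Lambda)G=q(D)\Omega^p\NN$ with $p\le N_1/2$. The products in $\Omega^p\NN$ are $O(\ep^2\alpha T^{-1/2+\delta})$ in $L^\infty$ and $O(\ep^2)$ in $L^2$. We decompose the outer multipliers dyadically and use Bernstein's inequality below frequency $T^{-2}$. This costs a factor $K^3\log T$. Finally, $e^{is\Lambda}\varphi(D/CK)$ has norm $O(\jb sK^2)$ on $L^\infty$, by the inequality $\norm{\check f}_1\lesssim\norm f_2^{1/2}\norm{\nabla^2f}_2^{1/2}$.
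\end{proof}

\section{Energy Estimates}

\subsection{The Morawetz Vector Field}
Let $R=T^{1-42\delta}$, so that $(RT)^{-1/2}=\alpha$, and let $\tilde r=(r^2+R^2)^{1/2}$. Choose $c_*>0$ so that
\[
\chi(y)=c_*\frac{\sqrt y}{1+\sqrt y}\qquad\text{satisfies}\qquad\chi(v_g)=v_p.
\]
We define
\[
b_0=\chi(\tilde r/t)\frac x{\tilde r},\qquad b=b_0+s_0^{-2}\Delta u,\qquad B=u+b.
\]
Thus $B=b_0+u^\circ$, where $u^\circ=(1+s_0^{-2}\Delta)u$. The purpose of the second term in $b$ is to make the symbol of $u^\circ$ vanish on the resonant circle.

\begin{lemma}\label{field}
We have $b\in S^0$ and $\nabla b,\,b_t\in\alpha S^0$. If $\ep$ is small, the symbol \eqref{GammaB} satisfies
\[
\Gamma_B\le CT^{-4/3}|\xi|^2\qquad\text{for all }x,\xi.
\]
\end{lemma}

\begin{proof}
The symbol bounds follow from $\chi(\tilde r/t)/\tilde r\lesssim(\tilde rt)^{-1/2}\le\alpha$, the equation for $u$, and Corollary~\ref{decay}. Since $\chi(y)/y\ge\chi'(y)$, we have the matrix inequality
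\[
\nabla b_0=\frac{\chi'}t\,\frac{x\otimes x}{\tilde r^2}+\frac\chi{\tilde r}\Bigl(\mathrm{Id}-\frac{x\otimes x}{\tilde r^2}\Bigr)\ge\mathsf w\,\mathrm{Id},\qquad\mathsf w:=\frac{\chi'(\tilde r/t)}t\simeq\frac{(\tilde rt)^{-1/2}}{1+\tilde r/t}.
\]
Now $a$ is a function of $\varrho$, and $u^\circ\cdot\nabla\varrho=O(T^{-4/3})$. It is therefore enough to prove
\begin{equation}\label{absorb}
|\varrho_t+b_0\cdot\nabla\varrho|+|\nabla u^\circ|\lesssim\ep\mathsf w+T^{-4/3}.
\end{equation}
Note that $\varrho=\re(|D|U)$ and $\varrho_t=\re(i\Lambda|D|U)+O(T^{-4/3})$.

If $r\le R$, then $\mathsf w\simeq\alpha$, and \eqref{absorb} follows from \eqref{d1}. If $r\ge T^3$, it follows from \eqref{d3}. In the remaining range, $\mathsf w\simeq(rt)^{-1/2}(1+y)^{-1}$. When $|y-v_g|\ge v_g/2$, we have $|y-v_g|\simeq1+y$, and Lemma~\ref{outgoing}(ii) bounds each term separately.

Suppose finally that $|y-v_g|\le v_g/2$, so that $\mathsf w\simeq1/t$. Lemma~\ref{outgoing}(i) bounds $\nabla u^\circ$. Since $|b_0-v_p\hat x|\lesssim|y-v_g|+R/T$ and $\alpha R/T\le1/T$, Lemma~\ref{outgoing}(ii) and \eqref{d1} give
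\[
\varrho_t+b_0\cdot\nabla\varrho=\varrho_t+v_p\partial_r\varrho+O(\ep/t)=\re\bigl(i(\Lambda-v_p|D|)|D|U\bigr)+O(\ep/t+T^{-4/3}).
\]
The last symbol vanishes for $|\xi|=s_0$, by the definition of $v_p$. Lemma~\ref{outgoing}(i) now gives \eqref{absorb}.
\end{proof}

\subsection{High Frequencies}
Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. The Sobolev energy above frequency $M$ is
\[
\TT_M(t)=\norm{\vartheta(a_0|D|^2/M^2)^{1/2}|D|^{N_0}U(t)}_2^2.
\]

\begin{proposition}\label{high}
For all $M\ge K$ and $t\in I_T$, we have $\TT_M(t)\le\TT_M(T)+C\ep^2T^{-\delta}$.
\end{proposition}

\begin{proof}
Let $\Sigma=a|\xi|^2$, and put
\begin{gather*}
f(\Sigma)=\Sigma\,\vartheta(\Sigma/M^2),\qquad f_1(\Sigma)=f'(\Sigma)+2nf(\Sigma)/\Sigma\ge0,\\
e=f(\Sigma)+f_1(\Sigma)\,b\cdot\xi,\qquad c=-\bar\theta\,\vartheta(\Sigma/M^2).
\end{gather*}
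The modified energy is
\[
\mathcal E=\jb{\Op(e)z,z}+\im\int z\,\Op(c)z\,dx.
\]
We have $e-f(a_0|\xi|^2)\in K^{-1}S^2$ and $c\in\alpha S^0$. Hence, by \eqref{zU},
\begin{equation}\label{equiv}
\mathcal E=\kappa^{3/2}\TT_M+O(\ep^2K^{-1}).
\end{equation}

Call a term \emph{negligible} if it is $O(\ep^2T^{-1-\delta})$. By \eqref{zU}, a quadratic form in $z$ with symbol in $\alpha M^{-1}S^2$ is negligible. A symbol in $S^d$ supported in $\{|\xi|\gtrsim M\}$ belongs to $M^{-1}S^{d+1}$. In particular,
\[
e\in M^{-1}S^3,\qquad\nabla_xe\in\alpha M^{-1}S^3,\qquad c,\,c_t\in\alpha M^{-1}S^1.
\]
Also $\nabla_xH\in\alpha S^2$.

We differentiate $\mathcal E$ by means of Lemma~\ref{zeq}.\footnote{To justify this for $z\in H^1$, multiply $e$ and $c$ by $\varphi(\Sigma/N)$. The symbols in the resulting identity stay bounded in $S^2$ by \eqref{DS}, and one may let $N\to\infty$.} The terms containing $F$ are $O(M^{-1}\norm z_{H^1}\norm F_{H^2})$, so they are negligible. The Weyl symbol of $i[\Op(e),\Op(H)]$ is $\nabla_\xi e\cdot\nabla_xH-\nabla_xe\cdot\nabla_\xi H$ plus the third-order remainder of the Moyal expansion. Each term of this remainder contains an $x$-derivative of $e$ or of $H$, so it lies in $\alpha M^{-1}S^2$. Up to negligible terms, therefore,
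\begin{equation}\label{dE}
\frac d{dt}\jb{\Op(e)z,z}=\jb{\Op(\mathcal De+2\gamma e)z,z}+2\re\int z\,\Op(\bar\theta f(\Sigma))z\,dx,
\end{equation}
where
\[
\mathcal D=\partial_t+(u-2a\xi)\cdot\nabla_x+\bigl(|\xi|^2\nabla a-\nabla_x(u\cdot\xi)\bigr)\cdot\nabla_\xi.
\]
Here we dropped the part $\Lambda-a_0|\xi|^2+\sigma$ of $H$. It has order zero, and its bracket with $e$ lies in $\alpha M^{-1}S^2$.

The transpose of $\Op(H)$ has symbol $H(x,-\xi)$, and $H(x,\pm\xi)-\Sigma\in S^1$. Hence, up to negligible terms,
\[
\frac d{dt}\im\int z\,\Op(c)z\,dx=2\re\int z\,\Op(\Sigma c)z\,dx.
\]
This cancels the last term in \eqref{dE}.

A direct computation gives
\begin{equation}\label{DS}
\mathcal D\Sigma=\Gamma_u,\qquad\mathcal D(b\cdot\xi)=\Gamma_B-\Gamma_u+(b_t+u\cdot\nabla b-b\cdot\nabla u)\cdot\xi.
\end{equation}
The last term belongs to $\alpha S^1$. So do $(\mathcal Df_1+2\gamma f_1)\,b\cdot\xi$ and $2\gamma f-2n\Gamma_uf/\Sigma$. Modulo $\alpha M^{-1}S^2$, we conclude that
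\[
\mathcal De+2\gamma e=(f'+2nf/\Sigma)\Gamma_u+f_1(\Gamma_B-\Gamma_u)=f_1\Gamma_B.
\]
By Lemma~\ref{field}, the symbol $f_1(CT^{-4/3}|\xi|^2-\Gamma_B)$ is nonnegative and belongs to $\alpha M^{-1}S^3$. The sharp G\aa rding inequality yields
\[
\frac{d\mathcal E}{dt}\le C(T^{-4/3}+\alpha M^{-1})\ep^2\le C\ep^2T^{-1-\delta}.
\]
We integrate this from $T$ to $t$ and use \eqref{equiv}.
\end{proof}

For the rotations, the spatial decay of the solution removes the loss of derivatives altogether.

\begin{lemma}\label{rot}
For $k\ge0$ and $p\le N_1$, we have $\norm{P_k\Omega^p\NN}_2\lesssim\ep^22^{-10^6k}$.
\end{lemma}

\begin{proof}
Since $N_0/N_1=10^7$, \eqref{interp} controls $9\cdot10^6$ derivatives of every factor with at most $N_1-1$ rotations. Terms made of such factors satisfy the bound.

The remaining terms have the form $q_0(D)(fh^\pm)$, with $q_0\in\Sy^0$, $h=q(D)\Omega^{N_1}U$, and $q\in\Sy^3$. Here $\norm{\nabla f}_{H^{N_0-5}}\lesssim\ep$, and $|f|\lesssim\ep\jb x^{-1/2}$ by \eqref{d3}. The contribution of $P_{>k-10}f$ is acceptable, because $h$ is $O(\ep)$ in $H^{-3}+L^\infty$. The function $P_{\le k-10}f$ is still $O(\ep\jb x^{-1/2})$, and it interacts only with $\tilde h=P_{[k-2,k+2]}h$.

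We commute one rotation to the left of $q(D)$, note that $[\Omega,q(D)]$ has symbol in $\Sy^3$, and bound this rotation by $|x||\nabla|$. This gives
\[
\norm{\jb x^{-1}\tilde h}_2\lesssim\ep2^{-8\cdot10^6k},\qquad\text{while}\qquad\norm{\tilde h}_2\lesssim\ep2^{3k}.
\]
The Cauchy--Schwarz inequality then yields $\norm{\jb x^{-1/2}\tilde h}_2\lesssim\ep2^{-10^6k}$.
\end{proof}

\subsection{The Trilinear Lemma}

\begin{lemma}\label{tri}
Let $J\subset I_T$ be an interval, and let $w,w_1,w_2$ be free waves.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is a slow coefficient and $W$ is a wave, then
\[
\Bigl|\int_J\int G^\pm\,\partial_jW^\pm\,w^\pm\,dx\,dt\Bigr|\lesssim\ep^2T^{-1/8}.
\]
\item If $G$ is a null coefficient, then
\[
\Bigl|\int_J\int G^\pm w_1^\pm w_2^\pm\,dx\,dt\Bigr|\lesssim\ep T^{-300\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first remove the nonresonant interactions, by a variant of the averaging argument in \cite[Lemma~7.4]{DIPP}. If $f_1,f_2,f_3$ are the three factors, set
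\[
\II(t,s)=\int\prod_{l=1}^3(e^{is\Lambda}f_l(t))^\pm\,dx,\qquad\II_L(t)=\int\varphi_0(s)\,\II(t,Ls)\,ds,
\]
where $\varphi_0\in C_c^\infty(-1,1)$ has integral one and $1\le L\le T/2$. The function $\II'=(\partial_t-\partial_s)\II$ is the sum of the three terms in which one $f_l$ is replaced by $(\partial_t-i\Lambda)f_l$. Integrating the identity $\partial_s\II=\partial_t\II-\II'$, we get
\begin{equation}\label{shift}
\Bigl|\int_J\bigl(\II(t,0)-\II_L(t)\bigr)dt\Bigr|\lesssim L\sup_{|s|\le L}\Bigl(\sup_{t\in J}|\II(t,s)|+\int_J|\II'(t,s)|\,dt\Bigr).
\end{equation}
In Fourier variables, $\II_L$ carries a factor $O(\jb{L\Phi}^{-N})$ for every $N$, where $\Phi$ is the signed sum of the three values of $\Lambda$. Lemma~\ref{atom} gives $\norm{\widehat G}_1\lesssim\ep$, also for partial sums over $(k,j)$. Thus the frequencies with $L|\Phi|\gtrsim T^\delta$ contribute to $\II_L$ only an arbitrarily large negative power of $T$.

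\smallskip
\noindent\underline{Proof of (i).}
Take $L=T^\delta$. By \eqref{nonres}, $|\Phi|\ge1/2$ on the whole frequency support, so $\II_L$ can be ignored. In \eqref{shift}, the boundary term and the term containing $(\partial_t-i\Lambda)G$ are $O(\ep^2T^{-1/3})$, by \eqref{d2} and \eqref{dtG}.

In the term containing $(\partial_t-i\Lambda)W$, we move $\partial_j$ to the other two factors. By \eqref{d1}, \eqref{d3}, and Lemma~\ref{smoothing},
\[
\bigl\lVert\nabla\bigl((e^{is\Lambda}G)^\pm(e^{is\Lambda}w)^\pm\bigr)\bigr\rVert_{L^2(J\times\R^2)}\lesssim\ep T^{-1/6+20\delta}K\log T.
\]
By \eqref{dtW}, $(\partial_t-i\Lambda)W$ is $O(\ep T^{120\delta})$ in $L^2(J\times\R^2)$. This term therefore contributes $O(\ep^2T^{-1/6+164\delta})$, which proves (i).

\smallskip
\noindent\underline{Proof of (ii).}
Take $L=T^{1/5}$ and $\mu=1/L$. By \eqref{d1} and \eqref{dtG}, the right side of \eqref{shift} is
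\[
O(\ep L\alpha+\ep L^2T^{-1/2+1/100})=O(\ep T^{-1/20}).
\]
It remains to estimate $\int_J\II_L\,dt$. If the three signs agree, then $|\Phi|\ge3$ and we are done. Otherwise, after conjugating and relabeling, the product is $G\,\overline{w_1}\,w_2^\pm$. The phase is then $\Phi_\pm(\zeta,\eta)$, where $\zeta$ and $\eta$ are the frequencies of $G$ and $w_1$. Write $\tau=t+s\in[T/2,4T]$. The three factors in $\II(t,s)$ are
\[
\widetilde G=e^{i\tau\Lambda}q(D)\Omega^pV(t),\qquad\overline{w_1(\tau)},\qquad w_2(\tau)^\pm.
\]

\smallskip
\noindent\textbf{Step 1: The far part of the profile.}
By Lemma~\ref{atom}, and because $q$ is null, the pieces $V_{k,j}$ with $2^j>\mu T$ contribute $O(\ep(\mu T)^{-1+20\delta}\jb x^{-1/2})$ to $\widetilde G$. By Lemma~\ref{smoothing}, their contribution to the integral is at most
\[
C\ep T^{-4/5+16\delta}\cdot T^{1/4}\log T\cdot T^{1/2}\lesssim\ep T^{-1/25}.
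\]
From now on $\widetilde G$ contains only the pieces with $2^j\le\mu T$.

\smallskip
\noindent\textbf{Step 2: Localization.}
Use a smooth partition of unity in frequency, invariant under the lattice $\mu\mathbb Z^2$, to write
\[
\widetilde G=\sum_\zeta G_\zeta,\qquad w_1=\sum_\eta w_{1,\eta},\qquad\zeta,\eta\in\mu\mathbb Z^2,\quad|\zeta|,|\eta|\lesssim K.
\]
There are $O(T)$ pairs $(\zeta,\eta)$. Call a pair \emph{resonant} if $|\Phi_\pm(\zeta,\eta)|\le C_1K\mu$, with $C_1$ large. For the other pairs $L|\Phi|\ge K$ on the frequency support, so they can be ignored. In the term of a resonant pair, we may replace $w_2^\pm$ by its projection $w_{2,\eta-\zeta}$ to the frequency ball of radius $C\mu$ about $\eta-\zeta$.

Consider $e^{i\tau\Lambda}$ composed with a smooth frequency cutoff at scale $\mu$ about a point $\xi_0$. Outside the ball
\begin{equation}\label{kernel}
|x+\tau\nabla\Lambda(\xi_0)|\le C\mu T,
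\end{equation}
its kernel is $O(T^{-30})$ in $L^1\cap L^\infty$. Indeed, the derivatives of $\Lambda$ of order at least two are bounded, and each integration by parts gains at least $(\mu^2T)^{-1}=T^{-3/5}$.

For a resonant pair, \eqref{nonres} gives $|\zeta|\gtrsim K^{-1}\gg\mu$, so $q$ is smooth at scale $\mu$ near $\zeta$. The remaining functions $Q_{jk}\Omega^pV$ are supported in $\{|x|\lesssim\mu T\}$. From \eqref{kernel} and the last assertion of Corollary~\ref{decay}, we obtain
\[
|G_\zeta|\lesssim\ep\alpha\mathbf 1_{\mathcal B_\zeta(\tau)}+\ep T^{-20},\qquad\mathcal B_\zeta(\tau)=\{x:|x+\tau\nabla\Lambda(\zeta)|\le C\mu T\}.
\]
The balls $\mathcal B_\zeta(\tau)$ have bounded overlap, since $\nabla\Lambda$ is bi-Lipschitz. Summing first over $\zeta$ with $\eta-\zeta$ fixed, we get
\[
\sum_{\zeta,\eta}\int_{\mathcal B_\zeta(\tau)}|w_{2,\eta-\zeta}(\tau)|^2\,dx\lesssim1.
\]
Let $\mathcal R_\eta(\tau)$ be the union of the balls $\mathcal B_\zeta(\tau)$ for which $(\zeta,\eta)$ is resonant. By the Cauchy--Schwarz inequality, the resonant pairs contribute at most
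\begin{equation}\label{CSbound}
C\ep\alpha T^{1/2}\Bigl(\sum_\eta\int_{T/2}^{4T}\int_{\mathcal R_\eta(\tau)}|w_{1,\eta}(\tau)|^2\,dx\,d\tau\Bigr)^{1/2}+C\ep T^{-10}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The time spent near resonance.}
Let $\mathcal R^*_\eta(\tau)$ be the set of points $x_0$ such that $x_0-\tau\nabla\Lambda(\eta)$ lies within distance $C\mu T$ of $\mathcal R_\eta(\tau)$. By \eqref{kernel} and the $L^2$ boundedness of the propagator,
\[
\int_{\mathcal R_\eta(\tau)}|w_{1,\eta}(\tau)|^2\,dx\lesssim\int_{\mathcal R^*_\eta(\tau)}|w_{1,\eta}(0,x_0)|^2\,dx_0+T^{-20}\norm{w_{1,\eta}}_2^2.
\]
Suppose that $x_0\in\mathcal R^*_\eta(\tau)$. Then the point $\zeta(\tau)$ of Lemma~\ref{ray} is within distance $O(\mu)$ of some $\zeta$ that is resonant with $\eta$. Hence $|\zeta(\tau)|\lesssim K$ and $|\Phi_\pm(\zeta(\tau),\eta)|\lesssim K\mu$. By Lemma~\ref{ray}, for each $x_0$ this happens on a set of times of measure $O(TK^3(K\mu)^{1/28})$.

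We now use Fubini's theorem and $\sum_\eta\norm{w_{1,\eta}}_2^2\lesssim1$. They bound \eqref{CSbound} by
\[
C\ep\,\alpha T\,K^{3/2}(K\mu)^{1/56}\lesssim\ep T^{55\delta-1/280}.
\]
Since $1/280>357\delta$, this proves (ii).
\end{proof}

\subsection{Intermediate and Low Frequencies}

\begin{proposition}\label{low}
If $(\beta,p)$ is admissible and $t\in I_T$, then
\[
\norm{\beta(D)\Omega^p(V(t)-V(T))}_2\lesssim\ep^2T^{-90\delta}.
\]
\end{proposition}

\begin{proof}
By Duhamel's formula and duality, we must bound $\int_T^t\int(\beta(D)\Omega^p\NN)\,\bar w\,dx\,ds$ for every free wave $w$. We apply Lemma~\ref{structure} and move the bounded multipliers to $w$. By Lemma~\ref{tri}(i), the error and the terms of type (II) contribute $O(\ep^2T^{-1/10})$.

Consider a term $T^{90\delta}G^\pm W^\pm$ of type (I). We apply Lemma~\ref{structure} once more, now to $(\partial_t-i\Lambda)W$. Let $F_1$ be the sum of the resulting terms of type (I). The argument just given shows that, for $s\in I_T$,
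\[
W(s)=e^{i(s-T)\Lambda}W(T)+\int_T^se^{i(s-s')\Lambda}F_1(s')\,ds'+W_2(s),\qquad\norm{W_2(s)}_2\lesssim\ep^2T^{-1/10}.
\]
By \eqref{d1},
\[
\norm{W(T)}_2+\norm{F_1}_{L^1(I_T;L^2)}\lesssim\ep T^{2\delta}\bigl(1+T^{90\delta}\alpha T\log T\bigr)\lesssim\ep T^{114\delta}.
\]
Thus $W-W_2$ is a superposition of free waves, each restricted to a time interval, with total mass $O(\ep T^{114\delta})$. We apply Lemma~\ref{tri}(ii) to these free waves, and \eqref{d1} to the part containing $W_2$. The term contributes at most
\[
CT^{90\delta}\bigl(\ep T^{-300\delta}\cdot\ep T^{114\delta}+\ep\alpha T\cdot\ep^2T^{-1/10}\bigr)\lesssim\ep^2T^{-96\delta}.
\]
There are $O(\log T)$ such terms, and the proposition follows.
\end{proof}

\section{Global Existence and Scattering}

We first combine the two frequency ranges, still under the assumption \eqref{boot}. Let $p\le N_1$. We use Proposition~\ref{low} for $|\xi|\le K$ and Lemma~\ref{rot} for $|\xi|\ge K$, and note that $K^{-10^6}=T^{-220}$. This gives
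\begin{equation}\label{fin1}
\norm{|D|^\delta\Omega^p(V(t)-V(T))}_2\lesssim\ep^2T^{-80\delta}
\end{equation}
for $t\in I_T$. Next, we claim that
\begin{equation}\label{fin2}
\TT_M(t)\le\TT_M(T)+C\ep^2T^{-\delta}\qquad\text{for every }M>0.
\end{equation}
For $M\ge K$ this is Proposition~\ref{high}. For $M<K$ we have $\TT_M=\TT_K+\norm{\beta(D)V}_2^2$ with $(\beta,0)$ admissible, and we also use Proposition~\ref{low}.

By summation over dyadic intervals, \eqref{fin1} and \eqref{fin2} hold for all $T\le t\le T^*$. Letting $M\to0$ in \eqref{fin2}, we obtain
\begin{equation}\label{fin3}
\norm{|D|^{N_0}U(t)}_2^2\le\norm{|D|^{N_0}U(T)}_2^2+C\ep^2T^{-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C_0\ge1$ be as in Proposition~\ref{quoted}(i), and take $\ep=10C_0\ep_0$ and $T_0=\ep_0^{-1000}$. Then \eqref{boot} holds on $[0,T_0]$. Suppose that it holds on $[0,T^*]$ for some $T^*\ge T_0$. By \eqref{fin1} and \eqref{fin3} with $T=T_0$, and by Proposition~\ref{quoted}(ii),
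\[
\norm{U(t)}_X\le2C_0\ep_0+C\ep T_0^{-\delta/2}\le\frac\ep2,\qquad\norm{V(t)}_Y\le\ep_0+C\ep^2\le\frac\ep2
\]
on $[0,T^*]$, provided that $\ep_0$ is small. By continuity, the solution is global and satisfies \eqref{uniform}.

Proposition~\ref{quoted}(ii) now gives a limit $V_\infty$ in $Y$. By \eqref{fin1}, $|D|^\delta\Omega^pV(t)$ converges in $L^2$ for each $p\le N_1$. In particular, $|D|^{N_0}V(t)$ converges in $L^2$ on every bounded set of frequencies. For fixed $T$ we have $\TT_M(T)\to0$ as $M\to\infty$, so \eqref{fin2} gives
\[
\limsup_{M\to\infty}\ \limsup_{t\to\infty}\TT_M(t)\le C\ep^2T^{-\delta}.
\]
Since $T$ can be arbitrarily large, the left side is zero. Hence $|D|^{N_0}V(t)$ converges in $L^2$, and \eqref{scatter} follows.
\end{proof}

\end{document}
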